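# The exact resolution limit of stability inference in high-dimensional reversible systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A claim that an ecosystem, a neural circuit or a market lies near instability rests on an estimate of its slowest relaxation rate $r$. It has been proposed that such estimates fail once an autocorrelation-corrected sample size drops below the number of variables $N$.

For reversible Ornstein–Uhlenbeck processes with unknown drift and noise, we determine the largest distance to instability that any method can certify from a long record. It is the root of one explicit equation in the spectrum, the sample size and the sampling interval. We construct a confidence bound, valid in finite samples, that attains it. We also prove that no valid procedure does better.

For Gaussian Orthogonal Ensemble (GOE) interactions near criticality, certifying $90\%$ of $r$ takes an observation time of about $1.94\,N\sqrt r$, provided the samples outnumber the variables by a fixed factor. The effective-sample-size criterion asks for a time of order $N/\sqrt r$. Down to nearly the Tracy–Widom scale, the required time therefore decreases as instability is approached.

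## 1 Introduction

Large interacting systems are often described as poised near instability, an idea that goes back to May's model of ecosystems [1]. Testing it means measuring how fast the slowest perturbation decays, usually from a record that is not much longer than the list of variables.

We consider the stationary process

$$dX=-AX\,dt+\sqrt{2B}\,dW,\qquad X\in\mathbb R^N,$$

observed at $M$ times spaced by $\Delta t$. Write $T=M\Delta t$ and $q=M/N$. The drift $A$ and the diffusion matrix $B\succ0$ are unknown. The process is *reversible*, meaning $AB=BA^\top$. The eigenvalues $0<\lambda_1\le\dots\le\lambda_N$ of $A$ are then real, and the distance to instability is $r=\lambda_1$.

For this model, Costa et al. [2] proposed

$$\operatorname{Var}(\hat r)\approx\frac{M_{\rm eff}-1}{M_{\rm eff}-N-2}\;\frac{e^{2r\Delta t}-1}{M\Delta t^2},\qquad M_{\rm eff}=M\frac{\sum_j\tau_j}{\sum_j\tau_j^2},\quad \tau_j=\coth(\lambda_j\Delta t).\tag{1}$$

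They concluded that inference breaks down at $q_{\rm eff}=M_{\rm eff}/N=1$. The formula describes least squares projected on the true slow eigenvector, and they present the use of $M_{\rm eff}$ as an approximation. It leaves open what an arbitrary method can achieve when that eigenvector is unknown.

Rigorous related results include finite-sample error bounds for the spectral radius [3], eigenvalue tests in fixed dimension [4], and near-optimal rates for the spectral gap of a Markov chain [5]. Sharp thresholds are known for finitely many signals in a featureless background [6–10]. In our problem the background consists of up to $N-1$ further relaxing modes, with unknown rates that may accumulate at $r$.

Here we find the sharp threshold for such backgrounds. The calculation is possible because, apart from boundary terms, the Fourier coefficients of the modes have variances $1/(\ell_k+\mu_j)$, with one parameter per frequency and one per mode. This is the variance profile of the Borodin–Péché ensemble [11]. Our function $f$ below is the one minimised in the shape formula of inhomogeneous last-passage percolation [12]. The proofs use a spectral inclusion theorem of Bandeira, Boedihardjo and van Handel [13] and an operator inequality in the manner of Lehner [14].

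## 2 Results

Call a statistic $\tilde r$ *valid* if $\Pr(\tilde r>r)\to0$ uniformly over all stable reversible systems with the given $N,M,\Delta t$. A distance $\theta$ is *certifiable* for a given system if some valid statistic is at least $\theta$ with probability tending to one. Uniform validity excludes procedures that simply assume there is no exceptional slow mode.

For $0<\theta<r$, define

$$p_j(\theta)=\frac{\cosh(\lambda_j\Delta t)-e^{-\theta\Delta t}}{\cosh(\lambda_j\Delta t)-\cosh(\theta\Delta t)}.$$

For $M>N$, let $\theta_*$ solve

$$\boxed{\;\frac{2M}{e^{2\theta\Delta t}-1}=\sum_{j=1}^Np_j(\theta)^2+\frac1{M-N}\Big(\sum_{j=1}^Np_j(\theta)\Big)^2.\;}\tag{2}$$

The left side decreases from $+\infty$, and the right side increases to $+\infty$ as $\theta\uparrow r$. The root is therefore unique. The left side is $2/\Delta t^2$ times the inverse of the uninflated variance in (1), evaluated at $\theta$. The right side accounts for the modes among which a slower one could hide.

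Limits are taken along sequences of systems such that, for some fixed $\Lambda$,

$$N\le(1-1/\Lambda)M,\qquad \lambda_N\Delta t\le\Lambda,\qquad r\sum_j\lambda_j^{-2}\le\Lambda T,\qquad \frac{rT}{\log^3M}\to\infty.\tag{A}$$

These conditions allow $r\to0$, $\Delta t\to0$ and $q\to\infty$. They require neither a gap between $\lambda_1$ and $\lambda_2$ nor a limiting spectral density.

**Theorem 1 (resolution limit).** *Let $\hat r_\alpha$ be the statistic defined in Methods, which depends only on the data, $\Delta t$ and $\alpha\in(0,1)$. Fix $\varepsilon\in(0,1)$.*

*(a) For every $M>N$, every $\Delta t$ and every stable reversible system, $\Pr(\hat r_\alpha>r)\le\alpha$.*

*(b) Under (A), if $\alpha\,rT\to\infty$, then $\Pr\big(\hat r_\alpha\ge(1-\varepsilon)\theta_*\big)\to1$.*

*(c) Under (A), every valid statistic satisfies $\Pr\big(\tilde r>(1+\varepsilon)\theta_*\big)\to0$. This holds even if validity is required only for the true system and its rank-one modifications (8).*

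With $\alpha=1/\log M$, it follows that $\hat r_\alpha/\theta_*\to1$ in probability, and no valid statistic improves on this.

Point estimates are limited too. Suppose an estimator has relative error at most $\varepsilon$, with probability tending to one, uniformly over the systems in (c). Dividing it by $1+\varepsilon$ gives a valid statistic, so $\varepsilon\ge(r-\theta_*)/(r+\theta_*)-o(1)$.

**Resolvability boundary.** Let $\langle\cdot\rangle$ denote the average over the spectrum, and put $\gamma=(e^{2\theta\Delta t}-1)/2$. Solving (2) for $q$ shows that $\theta<\theta_*$ exactly when

$$q>q_*(\theta)=\frac12\Big[1+\gamma\langle p^2\rangle+\sqrt{\big(1-\gamma\langle p^2\rangle\big)^2+4\gamma\langle p\rangle^2}\Big].\tag{3}$$

Take the ensemble of [2]: $A$ is the identity plus a GOE matrix, with limiting spectrum $[1-\sqrt2c,\,1+\sqrt2c]$. For fixed $c<1/\sqrt2$, $q>1$ and $\Delta t$, condition (A) holds with probability tending to one. Equation (3), with semicircle averages, is then the exact phase diagram in $(c,q,\Delta t)$.

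**Breakdown threshold.** At fixed $c$ and $\Delta t$, some positive distance is certifiable for every $q>1$, however small $q_{\rm eff}$ may be. In the other direction, $p_j\ge1$ in (2) gives

$$\theta_*\Delta t\le\tfrac12\log(2q-1).$$

This vanishes as $q\downarrow1$. A record with $q\le1$ is part of a record with $q$ slightly above one, so it certifies no fixed positive distance. Complete breakdown thus occurs at the nominal ratio $q=1$.

**Approach to criticality.** Define the increasing function

$$\Psi(x)=\frac{2-x}{\sqrt{1-x}}-\frac{2+x}{\sqrt{1+x}},\qquad 0<x<1.$$

**Corollary 2.** *For the GOE, suppose that $\bar r=1-\sqrt2c\to0$ with $\bar r\ge N^{-2/3+\delta}$ for some $\delta>0$. Let $\Delta t$ be bounded, $q$ be bounded away from one, and $M$ be at most polynomial in $N$. If*

$$\frac{T}{N\sqrt{2\bar r}}\to\tau\in(0,\infty],$$

*then (A) holds with probability tending to one, and $\theta_*/r\to\Psi^{-1}(\tau)$ in probability, where $\Psi^{-1}(\infty)=1$.*

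Certifying $0.9\,r$ therefore takes a time $\sqrt2\,\Psi(0.9)N\sqrt r\approx1.94\,N\sqrt r$. In this regime $q_{\rm eff}$ is of order $T\sqrt r/N$, so the criterion $q_{\rm eff}>1$ overstates the required time by a factor of order $1/r$. In particular, at fixed $q>1$ and $\Delta t$ we have $\hat r_\alpha/r\to1$ while $q_{\rm eff}\to0$.

**Resolution floor and sampling interval.** Away from criticality, (1) is instead too optimistic as a guide to what can be certified. Its variance vanishes as $N\to\infty$ whenever $q_{\rm eff}$ stays above one, but $r-\theta_*$ does not. At fixed $c\in(0,1/\sqrt2)$ and $\Delta t$, letting $N\to\infty$ and then $q\to\infty$ gives

$$r-\theta_*\sim\frac1{2(1-r)^3}\left(\frac{e^{2r\Delta t}-1}{q\,\Delta t^2}\right)^2.\tag{4}$$

The dependence on $\Delta t$ is the square of that in the uninflated variance. The interval $\Delta t\approx0.80/r$ found in [2] therefore also minimises this floor.

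## 3 Discussion

Two effects limit stability inference. The first, identified in [2], is that the record must contain many relaxation times. This is needed for every method (Supplementary Section 5). The second is that a slow mode can hide among other slow modes, and equation (2) quantifies it.

Near the GOE edge, about $Nr^{3/2}$ modes relax at rates comparable to $r$, and the record contains about $rT$ relaxation times. Equating the two gives $T\sim N\sqrt r$. The number of competing modes falls faster than the number of relaxation times, which explains why the required time decreases. The two requirements meet at $r\sim N^{-2/3}$, the scale of the edge fluctuations.

The result has three restrictions. It determines $\theta_*$ to leading order and does not describe the fluctuations around it. It does not give the threshold when $rT$ diverges no faster than $\log^3M$. Finally, the confidence bound relies on Gaussianity and reversibility, so the corresponding question for Ginibre drift remains open.

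## 4 Methods

**Modal coordinates.** From now on, $X$ is the $N\times M$ data matrix, with columns $X_0,\dots,X_{M-1}$. Define $L$ by

$$y^\top Ly=\sum_{k=1}^{M-1}(y_k-y_{k-1})^2.$$

Its eigenvalues are $\ell_k=2-2\cos(\pi k/M)$ for $0\le k<M$. Its unit eigenvectors have entries of modulus at most $\sqrt{2/M}$.

Let $\Pi$ project on the first and last time points, and set

$$\mu(\theta)=2\cosh(\theta\Delta t)-2,\qquad K_\theta=\big[L+\mu(\theta)+(1-e^{-\theta\Delta t})\Pi\big]^{-1}.\tag{5}$$

The entries of $K_\theta$ are $e^{-\theta\Delta t|k-l|}/(2\sinh\theta\Delta t)$, so it is the covariance of a stationary mode of rate $\theta$. We will use repeatedly that $(L+\mu(\theta))^{-1}-K_\theta$ is positive semidefinite, has rank at most two, and is bounded by $(L+\mu(\theta))^{-1}$.

Reversibility makes $B^{-1/2}AB^{1/2}$ symmetric. After an invertible linear change of variables, the rows of $X$ are therefore independent with covariances $K_j=K_{\lambda_j}$. In these *modal coordinates*, write

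$$\mu_j=\mu(\lambda_j),\quad \rho_j=e^{-\lambda_j\Delta t},\quad R=\operatorname{diag}(\mu_j),\quad Q=\operatorname{diag}(\rho_j).$$

The density of $X$ is proportional to $\exp\{-\frac12\langle X,\,XL+RX+(I-Q)X\Pi\rangle\}$.

**Rank-one modifications.** In general coordinates, a system corresponds to a pair of positive definite matrices $(P,R)$. Its density is proportional to

$$\exp\Big\{-\tfrac12\big[\operatorname{tr}(PXLX^\top)+\operatorname{tr}(RXX^\top)+\mathcal E(X_0)+\mathcal E(X_{M-1})\big]\Big\},\tag{6}$$

where

$$\mathcal E(z_0)=\min_{z_1,z_2,\dots}\sum_{k\ge1}\big[(z_k-z_{k-1})^\top P(z_k-z_{k-1})+z_k^\top Rz_k\big].\tag{7}$$

To check this, pass to modal coordinates, where $P=I$. The minimiser is $z_k=Q^kz_0$, and the minimum is $z_0^\top(I-Q)z_0$.

By simultaneous diagonalisation, every such pair defines a stable reversible system, whose values $\mu_j$ are the roots of $\det(R-mP)=0$. The modifications in Theorem 1(c) are, in modal coordinates,

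$$P_u=I+uu^\top,\qquad R_u=R-\nu uu^\top\succ0,\qquad u\in\mathbb R^N,\ \nu>0.\tag{8}$$

**The confidence bound.** Let

$$\hat\nu=\min_{w\neq0}\frac{w^\top XLX^\top w}{w^\top XX^\top w}.$$

This is the objective of linear slow feature analysis [15], and the smallest Durbin–Watson ratio [16] of any linear combination of the variables. For $0\le\nu<\hat\nu$, define a symmetric matrix $H(\nu)$ by

$$y^\top H(\nu)y=\min_w\,(y+X^\top w)^\top(L-\nu)(y+X^\top w).\tag{9}$$

Appending a series $y$ to the data keeps the smallest ratio above $\nu$ exactly when $y^\top H(\nu)y>0$. We reject a trial rate $\theta$ if a synthetic mode of that rate would very probably fail this condition.

Let $\omega_1\ge\dots\ge\omega_M$ be the eigenvalues of $K_\theta^{1/2}H(\nu)K_\theta^{1/2}$. With independent standard normal variables $\xi_i$, set

$$\pi(\theta)=\inf_{0\le\nu<\hat\nu}\Pr\Big(\xi_0^2+\sum_{i=1}^{M-1}\omega_i\xi_i^2>0\,\Big|\,X\Big),\qquad \hat r_\alpha=\inf\{\theta>0:\pi(\theta)\ge\alpha\}.\tag{10}$$

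The lowest eigenvalue is replaced by $1$ to allow for the mode under test being already present in the data. The construction is unchanged by invertible linear changes of variables, so all proofs can use modal coordinates.

**The threshold as a maximum.** For $m=\mu(\theta)\in(0,\mu_1)$, put

$$f(m)=\frac{M}{\sqrt{m(m+4)}}+\sum_j\frac1{\mu_j-m},\qquad V(m)=\frac{M-N}{f(m)}-m.\tag{11}$$

The first term of $f$ equals $\operatorname{tr}K_\theta$. The function $V$ is concave, and its maximiser is $\mu(\theta_*)$. The proof shows that modes on the increasing branch of $V$ are exposed by (10), while modes on the decreasing branch can be hidden by (8).

---

# Supplementary Information

## 1 Scaling and the shape of V

Put $s=r\Delta t$ and $n=Ms=rT$. In Sections 1–5, $c$ and $C$ denote positive constants that depend only on $\Lambda$ and on fixed margins. The notation $\asymp$ means equality up to such constants.

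Up to the value of $\Lambda$, condition (A) says that

$$M-N\ge cM,\qquad \mu_N\le C,\qquad \sum_j\mu_j^{-1}\le CM/s,\qquad n\gg\log^3M.$$

It also gives $\mu_1\asymp s^2$. Hence $f(x\mu_1)\asymp M/s$ for each fixed $x\in(0,1)$.

Two changes alter $f(m)$ by $O(s^{-2})$, and therefore alter $V(m)$ by only $O(s/n)$:

- replacing $\operatorname{tr}K_\theta$ by $\operatorname{tr}(L+m)^{-1}$;
- adding a mode $\mu_0\ge m+cs^2$.

**Concavity.** We have

$$\frac1{\sqrt{m(m+4)}}=\frac1\pi\int_0^\pi\frac{d\omega}{2-2\cos\omega+m}.$$

So $f$ is a positive mixture of reciprocals of positive affine functions. Cauchy–Schwarz gives $2f'^2\le ff''$, and $V$ is concave.

**The maximiser.** Let $\chi_j=p_j-1=2\sinh(\theta\Delta t)/(\mu_j-m)$. Differentiating (11) shows that $V'(m)$ has the sign of

$$M\coth(\theta\Delta t)-\sum_j\chi_j^2-\frac{(M+\sum_j\chi_j)^2}{M-N}.\tag{S1}$$

Substituting $\chi_j=p_j-1$ turns (S1) into the left side of (2) minus the right side. Thus $V$ is maximal at $\mu(\theta_*)$.

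**Passing to a limit.** The functions $x\mapsto sf(x\mu_1)/M$ are analytic and locally uniformly bounded on the strip $0<\operatorname{Re}x<1$. They are bounded below on $(0,1)$. By Montel's theorem, every subsequence has a further subsequence along which

$$V(x\mu_1)/s\to v(x)$$

locally uniformly on $(0,1)$. It suffices to prove the limit statements along these subsequences.

The limit $v$ is concave and analytic, and $v(x)\asymp\sqrt x$ near zero. It is therefore not affine, and so it is strictly concave. It increases strictly up to a point $x_*\in(0,1]$ and decreases strictly afterwards. By concavity, $\mu(\theta_*)/\mu_1\to x_*$.

Finally, $\mu(a\theta)\ge a^2\mu(\theta)$ for $a\ge1$. Relative margins in $\theta$ therefore give relative margins in $m$.

## 2 Positivity below the edge

We use the following result from [13, Section 2.1]. Let $\mathcal H=\mathcal H_0+\sum_i\xi_iA_i$ be a self-adjoint $d\times d$ matrix, with $\xi_i$ independent standard normal variables. Let $\mathcal H_{\rm free}$ be obtained by replacing the $\xi_i$ with a free semicircular family. Put $\sigma^2=\|\sum_iA_i^2\|$, and let $\varsigma^2$ be the norm of the covariance matrix of the entries of $\mathcal H$.

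Then $\|\mathcal H_{\rm free}-\mathcal H_0\|\le2\sigma$. Moreover, with probability at least $1-e^{-t^2}$, every eigenvalue of $\mathcal H$ lies within

$$C\big[(\sigma\varsigma)^{1/2}(\log d)^{3/4}+\varsigma t\big]\tag{S2}$$

of the spectrum of $\mathcal H_{\rm free}$.

**Lemma 1.** *Assume (A) and fix $\epsilon>0$. Suppose that $\epsilon s^2\le m\le\mu_1-\epsilon s^2$ and $\epsilon s\le\nu\le V(m)-\epsilon s$. For $n$ large, the event*

$$\Omega=\big\{X(L+s)X^\top\prec CM,\quad X(L-\nu)X^\top\succ cM\big\}$$

*has probability at least $1-e^{-cn}$.*

*Proof.* **Normalisation.** Let $Y=M^{-1/2}X(L+s)^{1/2}$. Its rows are independent, and their covariances $C_j$ satisfy $\|C_j\|\le(1+s/\mu_j)/M$. Hence

$$\max_j\|C_j\|\le C/n,\qquad \sum_j\|C_j\|\le C,\qquad \operatorname{tr}C_j\le1+\frac{s}{2\sinh\lambda_j\Delta t}\le C.\tag{S3}$$

For any bounded deterministic matrix $W$, the self-adjoint dilation of $YW$ thus has $\sigma\le C$ and $\varsigma\le Cn^{-1/2}$. Since $n\gg\log^3M$, we can make (S2) smaller than any fixed constant with $t^2=cn$. In particular, $\|Y\|<C$ with the stated probability. This is the first inequality in $\Omega$.

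**Factorisation.** Set $\nu'=\nu+\epsilon s/2$, and note that $\nu'\le V(m)\le Cs$. Define

$$F(z)=\sum_j\frac1{z+\mu_j}+\sum_k\frac1{\ell_k-z}+\frac{M-N}{z-\nu'}.$$

By Section 1, $F(-m)<0$. Also, $F(z)=O(z^{-2})$ at infinity. We may assume that the $\mu_j$ are distinct and that $\nu'$ is not an $\ell_k$, because the inequality (S5) derived below passes to limits.

Sign changes give a zero $\zeta_1\in(-\mu_1,-m)$ of $F$, and a zero $\zeta_j\in(-\mu_j,-\mu_{j-1})$ for each $j\ge2$. Define

$$a(z)=\frac{C_0}{z-\nu'}\prod_j\frac{z-\zeta_j}{z+\mu_j}=\frac1{z-\nu'}+\sum_j\frac{g_j}{z+\mu_j},$$

where $C_0>0$ makes the residue at $\nu'$ equal to one. The zeros and poles interlace, so every $g_j$ is positive.

Put $d_k=\ell_k-\nu'$ and $\delta_k=\sum_jg_j/(\ell_k+\mu_j)$. The product formula gives $1+d_k\delta_k=d_ka(\ell_k)>0$. Consequently

$$h_k:=\frac1{a(\ell_k)}=\frac{d_k}{1+d_k\delta_k}\le d_k.$$

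The function $F/a$ has poles only at the $\ell_k$ and vanishes at infinity. It therefore equals $\sum_kh_k/(\ell_k-z)$. Evaluating at $z=-\mu_j$ gives

$$\sum_k\frac{h_k}{\ell_k+\mu_j}=\frac1{g_j}.$$

Let $H^\circ$ and $\Sigma$ have the eigenvectors of $L$, with eigenvalues $h_k$ and $\delta_k$ respectively. Since $H^\circ\preceq L$, the rank-two property following (5) yields

$$\operatorname{tr}(K_jH^\circ)\ge\frac1{g_j}-2,\qquad \sum_jg_jK_j\preceq\Sigma.\tag{S4}$$

**The free model.** Realise the semicircular variables as $\mathsf c_{jl}+\mathsf c_{jl}^*$ on the full Fock space, where $\mathsf c_{jl}^*\mathsf c_{j'l'}=\delta_{jj'}\delta_{ll'}$. For a vector $w=(w_j)$ with components in that space, $X_{\rm free}^*w=\mathsf Cw+\mathsf Aw$, where

$$\mathsf Cw=\sum_{j,l}K_j^{1/2}e_l\otimes\mathsf c_{jl}w_j,\qquad \mathsf Aw=\sum_{j,l}K_j^{1/2}e_l\otimes\mathsf c_{jl}^*w_j.$$

The orthogonality relations give

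$$\langle\mathsf Cw,H^\circ\mathsf Cw\rangle=\sum_j\operatorname{tr}(K_jH^\circ)\|w_j\|^2,\qquad \mathsf A\operatorname{diag}(g_j)\mathsf A^*=\sum_jg_jK_j\otimes1.$$

The second identity and (S4) imply $\langle\mathsf Aw,\Sigma^{-1}\mathsf Aw\rangle\le\sum_j\|w_j\|^2/g_j$.

Because $d_k+1/\delta_k>0$, completing the square gives, for any vectors $y$ and $y'$,

$$d_k\|y+y'\|^2\ge h_k\|y\|^2-\|y'\|^2/\delta_k.$$

Apply this to the $k$th frequency components of $\mathsf Cw$ and $\mathsf Aw$, and sum over $k$. By (S4),

$$X_{\rm free}(L-\nu')X_{\rm free}^*\succeq-2.\tag{S5}$$

**Transfer to the Gaussian matrix.** Let $J'=(L-\nu')(L+s)^{-1}$, which is bounded. With $\operatorname{sgn}0=1$, consider

$$\mathcal H_\lambda=\begin{pmatrix}-\lambda&Y|J'|^{1/2}\\|J'|^{1/2}Y^\top&-\operatorname{sgn}J'\end{pmatrix}.$$

Its Schur complement is $YJ'Y^\top-\lambda$. Fix $\eta>0$. By (S5), the free version of $\mathcal H_\lambda$ has an inverse of norm at most $C/\eta$ for all $\lambda\in[-C,-\eta]$.

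Apply (S2) on a fixed, sufficiently fine grid of such $\lambda$. Since $\mathcal H_\lambda$ is $1$-Lipschitz in $\lambda$, it is then invertible on the whole interval. Together with $\|Y\|<C$, this gives

$$X(L-\nu')X^\top\succeq-\eta M\tag{S6}$$

with probability at least $1-e^{-c_\eta n}$.

**A strict margin.** Let $E$ project on the frequencies with $\ell_k\ge c_1$. Choose $c_1$ so small that the rank $M'$ of $E$ satisfies $M'-N\ge cM$.

Each $K_j$ is at least $cI$. For a unit vector $w$, the Gaussian density bound therefore gives

$$\Pr\big(|EX^\top w|\le2\delta\sqrt M\big)\le(C\delta)^{M'}.$$

On $\{\|Y\|<C\}$ we have $\|XE\|\le C\sqrt M$. Take a net of the unit sphere with mesh $\delta/C$ and at most $(C'/\delta)^N$ points. For small fixed $\delta$, a union bound shows that $XLX^\top\succeq c_1\delta^2M$, apart from a further event of probability $e^{-M}$.

Finally,

$$L-\nu=\frac{\nu}{\nu'}(L-\nu')+\Big(1-\frac\nu{\nu'}\Big)L,\qquad 1-\frac\nu{\nu'}\ge c.$$

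Taking $\eta$ small in (S6) proves the second inequality in $\Omega$. ∎

## 3 A product identity

Fix $\beta$ with $0<\beta<\sup v$, and put $\nu=\beta s$. Lemma 1 applies. Write

$$D=L-\nu,\quad J=D(L+s)^{-1},\quad S=YJY^\top=\frac{XDX^\top}{M},\quad G=(XDX^\top)^{-1}.$$

On $\Omega$, the matrix in (9) is

$$H=D-DX^\top GXD=(L+s)^{1/2}\tilde H(L+s)^{1/2},$$

where $\tilde H=J-JY^\top S^{-1}YJ$ is bounded.

For fixed $x\in(0,1)$ and $m=x\mu_1=\mu(\theta)$, let

$$Z=(R-m)^{-1},\qquad \Xi=(L+m)^{-1},\qquad \Theta=(L+s)\Xi.$$

These satisfy

$$\|Z\|\le C/s^2,\quad \operatorname{tr}Z\le CM/s,\quad \|\Theta\|\le C/s,\quad \operatorname{tr}\Theta\le CM.\tag{S7}$$

Define

$$\mathsf a(x)=(\nu+m)\operatorname{tr}(ZG),\qquad \mathsf b(x)=\frac1M\operatorname{tr}(\Xi H).$$

Both are bounded on $\Omega$, and $\mathsf a$ is positive and increasing in $x$. The matrix $W_\theta=K_\theta^{1/2}HK_\theta^{1/2}$ satisfies, on $\Omega$,

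$$\|W_\theta\|\le C/s,\qquad \|W_\theta\|_F^2\le CM/s,\qquad \operatorname{tr}W_\theta=M\mathsf b(x)+O(1/s).\tag{S8}$$

**Lemma 2.** *There are deterministic numbers $\bar a(x)$, $\bar b(x)$ and $\psi$ with the following properties.*

*(i) On $\Omega$, $\mathsf a-\bar a$ and $\mathsf b-\bar b$ tend to zero in $L^2$. Also, $\mathbb E[1_\Omega e^{|\log\det S-\psi|}]\le C$.*

*(ii) $(1-\bar a(x))\,\bar b(x)=\dfrac{f(m)}M\big(V(m)-\nu\big)+o(1)$.*

*(iii) Suppose $v(x_0)>\beta$. Then $\bar a(x_0)\le1-c$. If also $v(x)<\beta$, then $\bar b(x)\le-c$ when $x<x_0$, and $\bar a(x)\ge1+c$ when $x>x_0$.*

*Proof.* **(i)** Suppose a function $\phi(Y)$ has a gradient of operator norm at most $\Gamma$ on the convex set $\{\|Y\|<C\}$. As a function of the underlying standard Gaussian variables, its squared gradient there is at most $\Gamma^2\sum_j\|C_j\|\le C\Gamma^2$, by (S3). Extend it to a globally Lipschitz function. Gaussian concentration then gives sub-Gaussian deviations from a constant, on the scale $\Gamma$.

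Replace $S^{-1}$ and $\log S$ by smooth, compactly supported functions of $S$ that agree with them on $\Omega$. Such a function $\varphi$ has a derivative bounded in operator norm, by the representation $\varphi(S)=\int\hat\varphi(t)e^{itS}dt$. The resulting values of $\Gamma$ are:

- $Cs\|Z\|/M\le C/n$ for $\mathsf a$;
- $C\|\Theta\|/M\le C/n$ for $\mathsf b$;
- $C$ for $\log\det S$.

This proves (i).

**(ii)** Gaussian integration by parts gives

$$\mathbb E\operatorname{div}\Phi=\mathbb E\big\langle\Phi,\;X\Xi^{-1}+Z^{-1}X+(I-Q)X\Pi\big\rangle.$$

Take $\Phi=M^{-1}Z\varphi(S)XD\Xi$, where $\varphi$ is the smoothed reciprocal. On $\Omega$, this equals $ZGXD\Xi$. Off $\Omega$, both integrands are bounded by $M^C(1+\|Y\|)^C$. That region contributes $o(1)$, since its probability is at most $e^{-cn}$ and $n\gg\log M$.

On $\Omega$, the differential is

$$d\Phi=ZG\,dX\,H\Xi-ZGXD\,dX^\top GXD\Xi.$$

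Hence

$$\operatorname{div}\Phi=\frac{M\mathsf a\mathsf b}{\nu+m}-\operatorname{tr}(ZGXD\Xi DX^\top G).$$

The last trace is at most $C\|\Theta\|\operatorname{tr}Z/M\le C/s^2$.

Next, $D\Xi=I-(\nu+m)\Xi$ gives

$$M\mathsf b=M-N-(\nu+m)\operatorname{tr}\Xi+(\nu+m)\operatorname{tr}(GXD\Xi X^\top).$$

It follows that

$$\langle\Phi,X\Xi^{-1}+Z^{-1}X\rangle=\operatorname{tr}Z+\operatorname{tr}\Xi+\frac{M\mathsf b-(M-N)}{\nu+m}.$$

The boundary term $\langle\Phi,(I-Q)X\Pi\rangle$ has one contribution for each $k\in\{0,M-1\}$. Each is bounded by

$$CM^{-1/2}\,|(I-Q)ZX_k|\;|(L+s)^{1/2}\Xi e_k|.$$

Using $(1-\rho_j)^2\le\mu_j$ and the bound on the eigenvectors of $L$,

$$\mathbb E|(I-Q)ZX_k|^2\le\frac Cs\sum_j\frac1{\mu_j}\le\frac{CM}{s^2},\qquad |(L+s)^{1/2}\Xi e_k|^2\le\frac{2\|\Theta\|\operatorname{tr}\Xi}{M}\le\frac C{s^2}.$$

So the boundary term has expectation $O(s^{-2})$.

Now multiply the integration-by-parts identity by $(\nu+m)/M\asymp s/M$. The errors of size $s^{-2}$ become $O(1/n)$, and we obtain

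$$\mathbb E\big[1_\Omega(1-\mathsf a)\mathsf b\big]=\frac{M-N-(\nu+m)f(m)}M+o(1).$$

With (i), this proves (ii).

**(iii)** We first show that $\bar b(x)\ge-o(1)$ for every $x\ge x_0$. Choose $x'<x_0$ with $v(x')>\beta$. Append to $X$ an independent row $y\sim\mathcal N(0,K_\theta)$, where $\mu(\theta)=x\mu_1$.

The enlarged system satisfies (A). By Section 1, it also satisfies the hypotheses of Lemma 1 at the trial value $x'\mu_1$. Hence $y^\top Hy>0$ with probability tending to one. By (S8), $y^\top Hy/M-\mathsf b(x)\to0$ in probability. This proves the claim.

At $x_0$, the product in (ii) is at least $c$, and both factors are bounded. Both must therefore be positive, so $\bar a(x_0)\le1-c$.

If $v(x)<\beta$, the product is at most $-c$. For $x<x_0$, monotonicity of $\mathsf a$ makes the first factor positive, so $\bar b(x)\le-c$. For $x>x_0$, the claim makes the second factor positive, so $\bar a(x)\ge1+c$. ∎

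## 4 Validity and power of the confidence bound

**Proof of Theorem 1(a).** The first row $y$ has law $\mathcal N(0,K_r)$ and is independent of the remaining rows $X'$. Let $H'(\nu)$ be the matrix (9) built from $X'$. When $N=1$, take $H'(\nu)=L-\nu$.

Whenever $H'(\nu)$ is defined, $\hat\nu>\nu$ is equivalent to $y^\top H'(\nu)y>0$. In that case, $H'(\nu)-H(\nu)$ is positive semidefinite of rank at most one.

Let $\omega'_1\ge\dots\ge\omega_M'$ be the eigenvalues of $K_r^{1/2}H'(\nu)K_r^{1/2}$. Since $H'(\nu)\preceq L\preceq K_r^{-1}$, we have $\omega_1'\le1$. Interlacing gives $\omega_{i+1}'\le\omega_i$. For $0\le\nu<\hat\nu$, therefore,

$$\Pr(\hat\nu>\nu\mid X')=\Pr\Big(\sum_i\omega_i'\xi_i^2>0\,\Big|\,X'\Big)\le\Pr\Big(\xi_0^2+\sum_{i<M}\omega_i\xi_i^2>0\,\Big|\,X\Big).$$

If $\pi(r)<\alpha$, then $\hat\nu$ exceeds some $\nu$ at which its conditional survival function is below $\alpha$. Given $X'$, this event has probability at most $\alpha$. Since $\hat r_\alpha>r$ implies $\pi(r)<\alpha$, part (a) follows. ∎

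**Proof of Theorem 1(b).** Choose $x_1<x_*$ such that eventually $\mu((1-\varepsilon)\theta_*)\le x_1\mu_1$. Then choose $x_0\in(x_1,x_*)$ and $\beta\in(v(x_1),v(x_0))$. On $\Omega$, we have $\nu=\beta s<\hat\nu$, so this $\nu$ is admissible in (10).

Fix a small $\delta>0$, and first consider $x\in[\delta,x_1]$. Lemma 2 gives $\bar b(x)\le-c$. The constant is uniform in $x$, because $0<1-\bar a\le1$ and $v(x)\le v(x_1)$. On $\Omega$, the derivative of $\mathsf b$ is bounded on this interval. A finite grid therefore shows that $\mathsf b\le-c$ on the whole interval, with probability tending to one.

By (S8), the quadratic form in (10) then has mean at most $-cM$ and variance at most $CM/s$. Chebyshev's inequality gives $\pi(\theta)\le C/n$.

For the remaining rates, let $\mu(\theta_\delta)=\delta\mu_1$. If $\theta\le\theta_\delta$, then (5) and $H\preceq L-\nu$ give

$$W_\theta\preceq I-\nu K_\theta\preceq I-\nu K_{\theta_\delta}.$$

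For small enough $\delta$, the last matrix has trace $M[1-\nu/(2\sinh\theta_\delta\Delta t)]\le-M$. Its norm is at most $C/s$, and its squared Frobenius norm is at most $CM/s$. Its ordered eigenvalues dominate the $\omega_i$, so Chebyshev's inequality again gives $\pi(\theta)\le C/n$.

Since $\alpha n\to\infty$, all rates up to $(1-\varepsilon)\theta_*$ are rejected simultaneously, with probability tending to one. ∎

## 5 Hidden slow modes

**Proof of Theorem 1(c).** If $x_*=1$, then eventually $(1+\varepsilon)\theta_*>r$, and validity suffices. Otherwise, choose

$$x_*<x_2<\min\{1,(1+\varepsilon)^2x_*\},\qquad \max\{0,v(x_2)\}<\beta<v(x_*).$$

Put $\nu=\beta s$. Write $\mathbb P$ for the true law of the data and $\mathbb P_u$ for its law under (8). As in [7, 8], we average the likelihood ratio over the hidden direction. Here the averaging measure is chosen to make that integral Gaussian.

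**The hidden direction.** For $m=x\mu_1$, define $\mathsf a_u(x)=(\nu+m)u^\top(R-m)^{-1}u$. Then $R_u-mP_u\succ0$ exactly when $\mathsf a_u(x)<1$. Let

$$U=\big\{u:\ |u|^2\le C,\ \ \mathsf a_u(x_*)\le1-c,\ \ \mathsf a_u(x_2)>1\big\}.$$

Given $X\in\Omega$, draw $u\sim\mathcal N(0,G)$. By (S7), $\mathsf a_u(x)$ has conditional mean $\mathsf a(x)$ and conditional variance $O(1/n)$. Also, $G\preceq C/M$. Lemma 2(iii) therefore shows that, for suitable constants, $u\in U$ with probability tending to one.

**The modified systems.** Fix $u\in U$, and let $\mu_j'$ be the values for the modified system. We have $x_*\mu_1<\mu_1'<x_2\mu_1$. Its distance to instability is thus eventually below $(1+\varepsilon)\theta_*$.

The two pairs of quadratic forms agree on $u^\perp$, and the modification lowers their quotient. The min–max principle gives $\mu_{j-1}\le\mu_j'\le\mu_j$ for $j\ge2$.

Hence the modified system satisfies (A). At any fixed $x'<x_*$, its function $f$ exceeds the original one by at most $O(s^{-2})$. Choose such an $x'$ with $v(x')>\beta$. Lemma 1 then applies to the modified system, uniformly in $u\in U$.

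Since $I\preceq P_u\preceq CI$, the bounds transfer to the original coordinates. After relaxing the constants in $\Omega$, which does not affect Lemma 2, we obtain

$$\inf_{u\in U}\mathbb P_u(\Omega)\to1.\tag{S9}$$

**The likelihood ratio.** By (6),

$$\frac{d\mathbb P_u}{d\mathbb P}=\frac1{\mathcal Z_u}\exp\Big(-\frac M2u^\top Su-\frac12\mathcal B_u\Big).$$

Here $\mathcal Z_u$ is a normalising constant, and $\mathcal B_u$ is the sum of $\mathcal E_u(z)-\mathcal E(z)$ over $z\in\{X_0,X_{M-1}\}$. Let $Q_u$ be the propagator of the modified system. Inserting each system's minimising path into the other's problem (7) gives

$$-\nu\sum_{k\ge1}(u^\top Q_u^kz)^2\;\le\;\mathcal E_u(z)-\mathcal E(z)\;\le\;\sum_{k\ge0}\big(u^\top(I-Q)Q^kz\big)^2.\tag{S10}$$

To bound the left side under $\mathbb P_u$, use the modal coordinates of the modified system. Since $\rho^3/(1-\rho^2)^2\le\rho/(1-\rho)^2=1/\mu$ for each mode, its expected magnitude is at most $\nu u^\top R_u^{-1}u$. This is at most $C$, because $\nu u^\top R^{-1}u\le\mathsf a_u(x_*)\le1-c$.

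To bound the right side, let $X\sim\mathbb P$ and $u\mid X\sim\mathcal N(0,G)$. Its expectation on $\Omega$ is at most

$$\frac CM\sum_j\frac{(1-\rho_j)^2}{1-\rho_j^2}\cdot\frac{\rho_j}{1-\rho_j^2}\le\frac{CN}M\le C.$$

**Averaging.** Put $I_0=(2\pi/M)^{N/2}e^{-\psi/2}$. By (S9), (S10) and Markov's inequality,

$$\mathbb P_u\big(\Omega\cap\{\mathcal B_u\ge-C\}\big)\ge\tfrac12\qquad\text{for all }u\in U.$$

This implies $\mathcal Z_u\le C\,\mathbb E[1_\Omega e^{-Mu^\top Su/2}]$. Integrating over $u$ and applying Lemma 2(i),

$$\int_U\mathcal Z_u\,du\le C(2\pi/M)^{N/2}\,\mathbb E\big[1_\Omega(\det S)^{-1/2}\big]\le CI_0.\tag{S11}$$

Now let $\mathcal A$ be any event with $\mathbb P(\mathcal A)\ge\delta>0$. Under the joint law $X\sim\mathbb P$, $u\mid X\sim\mathcal N(0,G)$,

$$\int_U\mathcal Z_u\mathbb P_u(\mathcal A)\,du\ge(2\pi/M)^{N/2}\,\mathbb E\big[1_{\mathcal A\cap\Omega}\,1_U(u)\,(\det S)^{-1/2}e^{-\mathcal B_u/2}\big].$$

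With probability at least $1-\delta/2$, all of the following hold: $X\in\Omega$, $u\in U$, $\mathcal B_u\le C_\delta$, and $|\log\det S-\psi|\le C_\delta$. The right side is therefore at least $c_\delta I_0$. Dividing by (S11),

$$\sup_{u\in U}\mathbb P_u(\mathcal A)\ge c_\delta/C.$$

Take $\mathcal A=\{\tilde r>(1+\varepsilon)\theta_*\}$. Validity forces the left side to zero, so $\mathbb P(\mathcal A)\to0$. ∎

**Necessity of many relaxation times.** Suppose $r\Delta t\le\Lambda$, and replace only the first rate $r$ by $\theta=xr$, with $x\in(0,1)$ fixed. By (5), the eigenvalues $t_i$ of $K_rK_\theta^{-1}$ lie in $[c,1]$. The relative entropy of the true law with respect to the modified law is

$$\frac12\sum_i(t_i-1-\log t_i)\le C\operatorname{tr}\big[K_r(K_r^{-1}-K_\theta^{-1})\big]\le C(1+rT).$$

If $rT$ stays bounded, any event of vanishing probability under the modified law thus has vanishing probability under the true law. No fixed fraction of $r$ is then certifiable.

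## 6 The Gaussian Orthogonal Ensemble

**Proof of Corollary 2.** We use eigenvalue rigidity [17]. For each $\delta'>0$, with probability tending to one, every $\lambda_j$ lies within $N^{-2/3+\delta'}$ of the corresponding semicircle quantile. Taking $\delta'<\delta$ makes this error $o(\bar r)$. In particular, $r/\bar r\to1$.

Near the lower edge, the semicircle density is $(1+o(1))(2\sqrt2/\pi)\sqrt{\lambda-\bar r}$. Since $N\bar r^{3/2}\to\infty$, the monotone sums below are asymptotic to their integrals. Thus $\sum_j\lambda_j^{-2}\asymp N/\sqrt{\bar r}$ and $rT\gtrsim N^{3\delta/2}$, which verifies (A). Together with $\sum_j\lambda_j^{-1}\asymp N$, the first estimate also gives $q_{\rm eff}\asymp T\sqrt r/N$.

Fix $x\in(0,1)$ and put $\theta=x\bar r$. We have

$$\chi_j\le(1+o(1))\frac{2\theta}{\Delta t\,(\lambda_j^2-\theta^2)},$$

with asymptotic equality for $\lambda_j=O(\bar r)$. By dominated convergence,

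$$\theta\Delta t^2\sum_j\chi_j^2\sim N\sqrt{\bar r}\;\frac{2\sqrt2}\pi\int_1^\infty\frac{4x^3\sqrt{y-1}}{(y^2-x^2)^2}\,dy=N\sqrt{2\bar r}\,\Psi(x).$$

The integral is evaluated by partial fractions, using

$$\int_0^\infty\frac{\sqrt t\,dt}{(t+a)^2}=\frac{\pi}{2\sqrt a},\qquad \int_0^\infty\sqrt t\Big(\frac1{t+a}-\frac1{t+b}\Big)dt=\pi(\sqrt b-\sqrt a).$$

This integral representation also shows that $\Psi$ increases from $0$ to $\infty$. In the same way, $\sum_j\chi_j=O(N\sqrt{\bar r}/\Delta t)$.

Multiply (S1) by $\theta\Delta t^2$. The first term becomes $(1+o(1))T$. The last becomes $O(\bar r\Delta t\,T+\bar r^2N)=o(T)$. So (S1) has the sign of

$$(1+o(1))\,T-(1+o(1))\,N\sqrt{2\bar r}\,\Psi(x).$$

This is eventually positive when $\Psi(x)<\tau$ and negative when $\Psi(x)>\tau$, which proves the corollary. ∎

**Derivation of (4).** Fix $c$ and $\Delta t$, and pass to semicircle averages, so that $r=1-\sqrt2c$. As $q\to\infty$, the root of (2) tends to $r$.

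Uniformly on the spectrum, $p=[(\lambda-\theta)\Delta t]^{-1}+O(1)$. Hence $\langle p\rangle$ stays bounded. The edge density is $2\sqrt2\,\pi^{-1}(1-r)^{-3/2}\sqrt{\lambda-r}$ to leading order, so

$$\langle p^2\rangle\sim\frac{\sqrt2}{\Delta t^2(1-r)^{3/2}\sqrt{r-\theta}}.$$

Equation (2) therefore reduces to $2q/(e^{2r\Delta t}-1)\sim\langle p^2\rangle$. Solving for $r-\theta_*$ gives (4).
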